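\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rdet}{\operatorname{det}'}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Symmetry and Log-Concavity of an Alexander Refinement]{Symmetry, $M$-Convexity and Log-Concavity for the Refined Alexander Polynomial of an Alternating Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger refined the Alexander polynomial of an alternating link to a four-variable invariant $P$, and showed that certain specializations of $P$ are symmetric and trapezoidal. We prove his conjectures that $P$ itself is symmetric and has $M$-convex support. We also strengthen his trapezoidality theorem by showing that $P(x,y,u,u)$ is always denormalized Lorentzian. For a class of Murasugi sums containing all special alternating links, we prove both Boninger's and Stoimenow's log-concavity conjectures. Finally, we prove the first of Stoimenow's inequalities for every alternating link.
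\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented, non-split alternating link. In \cite{bon}, Boninger defines an invariant $P_K\in\Z[x^{-1},y^{-1},z,w]$ as a weighted count of the spanning trees of a Tait graph. It is homogeneous of degree $\sigma(K)$, the signature, and it specializes to the Alexander polynomial $\Delta_K$. He makes three conjectures about it \cite[Conjectures 1.1, 1.6, 1.7]{bon}:
\begin{enumerate}[label=(\roman*)]
\item $P_K$ is unchanged by the simultaneous swaps $x\leftrightarrow y$ and $z\leftrightarrow w$.
\item The support of $P_K$ is $M$-convex.
\item The coefficients of $P_K$ satisfy $c_\alpha^2\ge c_{\alpha+e_i-e_j}c_{\alpha-e_i+e_j}$ for all $\alpha\in\Z^4$ and all $i,j$.
\end{enumerate}
We prove the first two.

\begin{thm}\label{thm:sym}
Every alternating link $K$ satisfies $P_K(x,y,z,w)=P_K(y,x,w,z)$.
\end{thm}

The cases $z=w=1$ and $x=y=1$ are \cite[Theorem 1.2]{bon}. The case $z=x^{-1}$, $w=y^{-1}$ is Kauffman's duality conjecture, proved by Gilmer and Litherland \cite{gl}.

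\begin{thm}\label{thm:supp}
For every alternating link $K$ there are integers $m_0\le m_1$ such that $x^{-a}y^{-b}z^cw^d$ occurs in $P_K$ if and only if
\[
a,b,c,d\ge0,\qquad m_0\le a+b\le m_1,\qquad c+d-a-b=\sigma(K).
\]
In particular, $P_K$ has $M$-convex support.
\end{thm}

\subsection{The conjectures of Fox and Stoimenow}

Let $a_0,\dots,a_n$ be the absolute values of the coefficients of $\Delta_K$, with $a_0a_n\ne0$. Fox \cite{fox} conjectured that this sequence is \emph{trapezoidal}: it increases strictly, stays constant, and then decreases strictly. Stoimenow \cite{sto05} made the stronger conjecture that it is positive and \emph{log-concave}, meaning $a_i^2\ge a_{i-1}a_{i+1}$.

Log-concavity is known for knots of genus at most four \cite{sto11}, for two-bridge knots \cite{ban}, and for special alternating links \cite{hmv,kmp}. Gao and Yuan \cite{gy2} and Setiabrata \cite{set} recently extended the last result to flat vector arrangements, and so to the Murasugi--Stoimenow polynomial \cite{ms} of any Eulerian digraph. For diagrammatic plumbings of special alternating links, Azarpendar, Juh\'asz and K\'alm\'an \cite{ajk} proved trapezoidality.

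Boninger's result in this direction is that the even-degree coefficients and the odd-degree coefficients of $P_K(t^{-1},t,1,1)$ each form a trapezoidal sequence, and likewise for $P_K(1,1,t^{-1},t)$ \cite[Theorem 1.5]{bon}. He also observes that $P_K$ is not always \emph{denormalized Lorentzian} (see Section \ref{sec:lor}). We show that this failure disappears once $z$ and $w$ are identified.

\begin{thm}\label{thm:lor}
For every alternating link $K$, the Laurent polynomials
\[
P_K(x,y,u,u)\quad\text{and}\quad P_K(u^{-1},u^{-1},z^{-1},w^{-1})
\]
are denormalized Lorentzian. In particular, each homogeneous component of $P_K(x,y,1,1)$ and of $P_K(1,1,z,w)$ has log-concave coefficients.
\end{thm}

Theorems \ref{thm:sym}--\ref{thm:lor} imply Boninger's trapezoidality theorem (Remark \ref{rmk:trap}). The homogeneous components above are sums of Murasugi--Stoimenow polynomials, but sums do not preserve log-concavity, so the log-concavity of the summands \cite{gy2,set} does not suffice here.

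For many links, no identification of variables is needed. The \emph{Seifert graph} of a diagram has a vertex for each Seifert circle and an edge for each crossing. In an alternating diagram, all crossings in a block (two-connected component) of this graph have the same sign.

\begin{defn}
An alternating diagram is \emph{tame} if the following holds for each negative block and each Seifert circle $\gamma$: with at most one exception, the crossings of the block on $\gamma$ lie along an arc of $\gamma$ that meets no positive crossing.
\end{defn}

Special alternating diagrams are tame, as are all diagrams whose negative blocks are cycles. So is any diagrammatic plumbing of special alternating diagrams in which each plumbing arc of a negative summand cuts across a single crossing. The positive blocks are unrestricted.

\begin{thm}\label{thm:tame}
If $K$ has a tame diagram, then $P_K$ is denormalized Lorentzian. Consequently, Boninger's conjecture \textup{(iii)} and the conjectures of Stoimenow and Fox hold for $K$ and for its mirror.
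\end{thm}

Our last theorem concerns the Alexander polynomial itself, with no hypothesis on the diagram.

\begin{thm}\label{thm:first}
Every alternating link satisfies $a_1^2\ge a_0a_2$.
\end{thm}

We do not prove conjecture (iii), or the conjectures of Fox and Stoimenow, in full generality.

\subsection{Overview and further results}

We first express $P_K$ as a determinant whose diagonal blocks are Laplacians of Eulerian digraphs and whose remaining part is skew-symmetric. This matrix is modeled on the Seifert matrix of an alternating diagram, and Theorem \ref{thm:sym} follows by transposing it, as in the classical proof that $\Delta_K$ is symmetric. The formula holds for every plane digraph that is a disjoint union of directed cycles and directed cuts. It therefore also proves the root independence suggested in \cite[Remark 5.10]{bon}.

We then show that the determinant of any linear combination of Eulerian Laplacians records the mixed volumes of a family of polytopes (Proposition \ref{prop:vol}). The closest precedents are T\'othm\'er\'esz's dissection of a root polytope by arborescences \cite{tot} and Setiabrata's realization of generalized Alexander polynomials as multidegrees of toric varieties \cite{set}. Our proposition is a convex-geometric version of the same mechanism, with one variable for each directed cycle. The mixed volumes in \cite{gy2} are of different bodies.

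\subsection{Outline}

Section \ref{sec:back} fixes notation. Section \ref{sec:det} proves the determinant formula and Theorems \ref{thm:sym} and \ref{thm:supp}, and gives two examples that limit further strengthening. Theorem \ref{thm:lor} is proved in Section \ref{sec:vol}, and Theorems \ref{thm:tame} and \ref{thm:first} in Section \ref{sec:lc}.

\section{Background and Conventions}\label{sec:back}

\subsection{Graph theory}

Graphs may have loops and multiple edges, and plane graphs are drawn on $S^2$. We identify the vertices of a digraph $H$ with the standard basis of $\R^{V(H)}$. An edge $e$ has head $\hd e$, tail $\tl e$ and boundary $\partial e=\hd e-\tl e$. We put
\[
L(H)=\sum_{e\in E(H)}\partial e\,(\hd e)^\top .
\]
An \emph{arborescence} is a spanning tree directed away from a fixed root. Suppose we weight the terms of $L(H)$ and delete the row and column of the root. By the matrix-tree theorem, the determinant is then the weighted count of arborescences.

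A digraph is \emph{balanced} if in-degree equals out-degree at each vertex. In that case $L(H)^\top$ is the matrix of the reversed digraph, and $L(H)+L(H)^\top=\sum_e\partial e\,(\partial e)^\top$.

An \emph{Eulerian Laplacian} is a real square matrix with nonpositive off-diagonal entries and zero row and column sums. Since nonnegative circulations decompose into cycles, these are exactly the nonnegative combinations of matrices $L(Z)$ with $Z$ a directed cycle. If a square matrix $S$ has zero row and column sums, we write $\bar S$ for $S$ with the row and column of a base vertex deleted. The number $\rdet S=\det\bar S$ does not depend on the base vertex.

\subsection{Tait digraphs and the polynomial $P$}

Let $G=(V,E)$ be a connected plane digraph with face set $F$. Each edge $e^*$ of the dual $G^*$ is directed from the face on the left of $e$ to the face on its right. Given a partition $E=E_+\sqcup E_-$ into \emph{positive} and \emph{negative} edges, let $G_+=(V,E_+)$ and $G^*_-=(F,E_-^*)$. We call $G$ \emph{admissible} if both of these digraphs are balanced. Their components are the \emph{positive} and \emph{negative pieces} of $G$. The pieces are pairwise disjoint subsets of $S^2$.

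Fix a vertex $r$ and an incident face $q$. A spanning tree $T$ of $G$ has a complementary spanning tree $T^*$ of $G^*$. Give a positive edge of $T$ weight $x^{-1}$ if it points away from $r$, and weight $y^{-1}$ otherwise. Give a negative edge $e\notin T$ weight $z$ if $e^*$ points away from $q$ in $T^*$, and weight $w$ otherwise. Then $P_{(G,r,q)}$ is the sum over $T$ of the product of these weights.

The \emph{Tait digraph} of an alternating diagram has a vertex in each shaded region and an edge through each crossing. The edge follows the direction of the overstrand and carries the sign of the crossing. We use the shading of \cite[Figure 6]{bon}: when both strands point upward, $e$ points upward at a positive crossing and $e^*$ points upward at a negative one. Tait digraphs are admissible \cite[Lemma 5.4]{bon}, and $P_K=P_{(G,r,q)}$ is a link invariant \cite[Theorem 4.2]{bon}. By \cite[Propositions 4.4 and 4.7]{bon},
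\begin{equation}\label{eq:known}
P_K(t,1,t,1)\doteq\sum_ia_it^i,\qquad P_{m(K)}(x,y,z,w)=P_K(z^{-1},w^{-1},x^{-1},y^{-1}),
\end{equation}
where $\doteq$ is equality up to a power of $t$ and $m(K)$ is the mirror of $K$.

\subsection{Lorentzian polynomials}\label{sec:lor}

A set $J\subset\Z^k$ is \emph{$M$-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is a $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in $J$. This property is preserved by $J\mapsto-J$.

Let $\sum c_\alpha s^\alpha$ be a homogeneous Laurent polynomial with nonnegative coefficients. It is \emph{denormalized Lorentzian}, or \emph{DL}, if its support is $M$-convex and each matrix $(c_{\alpha+e_i+e_j})_{i,j}$, $\alpha\in\Z^k$, has at most one positive eigenvalue. For a polynomial, this is equivalent to $\sum c_\alpha s^\alpha/\alpha!$ being Lorentzian \cite[Theorem 2.25 and Corollary 3.8]{bh}. We use the following facts.
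\begin{enumerate}[label=(L\arabic*)]
\item For convex bodies $Q_i\subset\R^D$, the polynomial $\Vol(\sum m_iQ_i)$ is Lorentzian \cite[Theorem 4.1]{bh}.
\item If $J$ is finite and $M$-convex, then $\sum_{\alpha\in J}s^\alpha$ is DL \cite[Theorem 3.10]{bh}.
\item The DL property is preserved by products \cite[Corollary 3.8]{bh} and by setting two variables equal \cite[Lemma 4.8]{blp}. Directly from the definition, it is also preserved by positive rescaling of a variable and by taking the coefficient of a power of a variable.
\item A DL polynomial satisfies $c_\alpha^2\ge c_{\alpha+e_i-e_j}c_{\alpha-e_i+e_j}$ \cite[Proposition 4.4]{bh}.
\end{enumerate}

\section{A Laplacian Determinant for the Refinement}\label{sec:det}

\subsection{The dimer matrix}

Each edge of $T$ or $T^*$ has a \emph{far end}, the end farther from $r$ or $q$ in its tree. The next lemma is a standard form of the correspondence between trees and dimers.

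\begin{lemma}\label{lem:dimer}
Let $G$ be a connected plane digraph, with $r$ and $q$ incident. Assign weights $\alpha_e,\beta_e$ to the head and tail of each edge $e$, and weights $\alpha'_e,\beta'_e$ to the head and tail of $e^*$. Let $N$ be the $E\times(V\sqcup F)$ matrix with rows
\[
\alpha_e\hd e-\beta_e\tl e+\alpha'_e\hd e^*-\beta'_e\tl e^*.
\]
After columns $r$ and $q$ are deleted, its determinant is $\pm\sum_T\omega(T)$, where $\omega(T)$ is the product of the weights of the far ends of the edges of $T$ and $T^*$. The sign does not depend on the weights.
\end{lemma}

\begin{proof}
Expand the determinant by choosing one of the four terms in each row. A choice contributes only if it uses every remaining column exactly once. Such choices are precisely the sets of far ends of the pairs $(T,T^*)$, by \cite{kau} or \cite[Theorem 1]{kpw}. So the determinant is $\sum_T\pm\omega(T)$.

When all weights are $1$, the matrix is $N_0=[\,d\ \ d^*\,]$, where $d$ and $d^*$ have rows $\partial e$ and $\partial e^*$. We have $d^\top d^*=0$. By the matrix-tree theorem for $G$ and $G^*$, the square of the determinant is therefore $\tau^2$, where $\tau$ is the number of spanning trees. Hence all the signs agree.
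\end{proof}

\subsection{The determinant formula}

Let $G$ be admissible. Obtain $d_\pm$ and $d^*_\pm$ from $d$ and $d^*$ by replacing the rows outside $E_\pm$ with zero. Put
\begin{equation}\label{eq:C}
L_+=L(G_+),\qquad L_-=L(G_-^*),\qquad C=d_+^\top d_+^*=-d_-^\top d_-^*,
\end{equation}
and define a square matrix indexed by $V\sqcup F$:
\[
M=\begin{pmatrix}x^{-1}L_++y^{-1}L_+^\top&C\\-C^\top&zL_-+wL_-^\top\end{pmatrix}.
\]
Let $U\subset\R^{V\sqcup F}$ be spanned by the indicator vectors $\one_\Omega$ of the vertex sets of the pieces $\Omega$. Admissibility and the two expressions for $C$ show that $M$ and $M^\top$ vanish on $U$. Thus $M$ is a bilinear form on $W=\R^{V\sqcup F}/U$. Its matrix $\bar M$ is obtained by deleting the row and column of one base vertex in each piece.

\begin{thm}\label{thm:det}
If $G$ is admissible, then $P_{(G,r,q)}=\det\bar M$. In particular, $P_G=P_{(G,r,q)}$ is independent of the incident pair $(r,q)$.
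\end{thm}

\begin{proof}
Regard $x,y,z,w$ as nonzero real numbers. Form $N$ with weights $(\alpha_e,\beta_e,\alpha'_e,\beta'_e)$ equal to $(x^{-1},y^{-1},1,1)$ on $E_+$ and $(1,1,z,w)$ on $E_-$. Multiplying out, and using that $G_+$ and $G^*_-$ are balanced, we find
\begin{equation}\label{eq:factor}
M=[\,d_+\ \ d_-^*\,]^\top N.
\end{equation}
Let $R\subset\R^{V\sqcup F}$ be the space of vectors vanishing at $r$ and $q$. By Lemma \ref{lem:dimer}, $N_0:R\to\R^E$ is invertible, and the endomorphism $\Phi=N_0^{-1}N$ of $R$ has determinant $P_{(G,r,q)}/\tau$.

We claim that $\Phi$ preserves $U\cap R$ and is unipotent there. This subspace has a basis consisting of the $\one_\Omega$ with $r,q\notin\Omega$. Join $r$ to $q$ by an arc whose interior misses $G\cup G^*$, and let $o$ be an interior point of the arc. For a piece $\Omega$, let $O(\Omega)$ be the component of $S^2\setminus\Omega$ containing $o$.

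If $\Omega$ is a positive piece, then
\[
(N-N_0)\one_\Omega=(x^{-1}-y^{-1})\one_{E(\Omega)}.
\]
Since $\one_{E(\Omega)}$ is a circulation in a plane graph, it equals $d^*g$ for some $g\in\R^F$ with $g(q)=0$. The function $g$ changes only across edges of $\Omega$. It is therefore constant on each negative piece and zero in $O(\Omega)$. For $r\notin\Omega$, it follows that $(\Phi-1)\one_\Omega=(x^{-1}-y^{-1})g$ is a combination of vectors $\one_{\Omega'}$, where $\Omega'\ne\Omega$ is disjoint from $O(\Omega)$. The same holds for negative pieces, with $z-w$, $d$ and $r$ in place of $x^{-1}-y^{-1}$, $d^*$ and $q$. For each such $\Omega'$, the connected set $O(\Omega)\cup\Omega$ misses $\Omega'$, so $O(\Omega)\subsetneq O(\Omega')$. Hence $\Phi-1$ is nilpotent on $U\cap R$, as claimed.

Now $R/(U\cap R)=W$, so $\Phi$ induces a map $\bar\Phi$ of $W$ with the same determinant. By \eqref{eq:factor} we have $\bar M=\bar M_0\bar\Phi$, where $M_0$ is $M$ at $x=y=z=w=1$. Thus $\det\bar M=\kappa P_{(G,r,q)}$ for a constant $\kappa$.

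To find $\kappa$, set $x^{-1}=y^{-1}=z=w=s$ and compare coefficients of $s^{\dim W}$. In $\det\bar M$, this coefficient counts pairs consisting of a maximal forest of $G_+$ and a maximal forest of $G_-^*$. In $P_{(G,r,q)}$, it counts the trees $T$ for which $T\cap E_+$ and $(E_-\setminus T)^*$ form such a pair. The maximal forests of $G_-^*$ are dual to the complements of the spanning trees of $G/E_+$, so each pair comes from exactly one $T$. Hence $\kappa=1$.
\end{proof}

\subsection{Symmetry and support}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Transpose $\bar M$ and conjugate by $\left(\begin{smallmatrix}I&0\\0&-I\end{smallmatrix}\right)$. This transposes the two diagonal blocks and fixes the other two, so it turns $\bar M(x,y,z,w)$ into $\bar M(y,x,w,z)$. Now apply Theorem \ref{thm:det}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $T$ be a spanning tree of an admissible digraph $G$. If $a,b,c,d\ge0$ satisfy $a+b=|T\cap E_+|$ and $c+d=|E_-\setminus T|$, then $x^{-a}y^{-b}z^cw^d$ occurs in $P_G$.
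\end{lemma}

\begin{proof}
We induct on $a+b+c+d$. If this is zero, then $T$ has weight $1$.

Suppose $a>0$, and pick $e\in T\cap E_+$. By Theorem \ref{thm:det} we may take $r=\tl e$, with $q$ a face bordering $e$. Then $e$ has weight $x^{-1}$ in every tree containing it, so these trees contribute $x^{-1}P_{G/e}$ to $P_G$. The digraph $G/e$ is admissible. By induction, applied to $T/e$, the monomial $x^{-(a-1)}y^{-b}z^cw^d$ occurs in $P_{G/e}$. No cancellation is possible, so we are done in this case. If $b>0$, take $r=\hd e$ instead.

If $c>0$ or $d>0$, pick $e\in E_-\setminus T$ and take $q=\tl e^*$ or $q=\hd e^*$ respectively. The trees omitting $e$ contribute $zP_{G\setminus e}$ or $wP_{G\setminus e}$. Since $G\setminus e$ is connected and admissible, we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Any two spanning trees are related by a sequence of single edge exchanges, so the values of $|T\cap E_+|$ form an interval $[m_0,m_1]$ of integers. The description of the support follows from Lemma \ref{lem:split} and homogeneity.

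For $M$-convexity, group the coordinates into the pairs $\{1,2\}$ and $\{3,4\}$. Within the hyperplane of degree $\sigma(K)$, the support is cut out by bounds on coordinates and on pair sums. Let $\alpha,\beta$ lie in the support with $\alpha_i>\beta_i$, and let $i'$ be the partner of $i$. If $\alpha_{i'}<\beta_{i'}$, take $j=i'$. Otherwise $\alpha_i+\alpha_{i'}>\beta_i+\beta_{i'}$, so some $j$ in the other pair has $\alpha_j<\beta_j$. In both cases, every coordinate and pair sum of $\alpha-e_i+e_j$ and of $\beta+e_i-e_j$ lies between its values at $\alpha$ and $\beta$. So both points are in the support.
\end{proof}

\subsection{Examples}

First, ``trapezoidal'' cannot simply be replaced by ``log-concave'' in \cite[Theorem 1.5]{bon}. Let $K$ be the closure of the braid $(\sigma_1^2\sigma_2^{-1})^3$. Its Tait digraph is a directed hexagon of positive edges, with negative spokes joining alternate vertices to a hub. The odd-degree terms of $P_K(t^{-1},t,1,1)$ come from trees with one or three spokes, and they sum to
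\[
3(t^{-5}+t^{-3}+\dots+t^5)+(t^{-1}+t)^3.
\]
The coefficients are $3,4,6,6,4,3$, and $4^2<3\cdot6$.

Second, Theorem \ref{thm:lor} can fail for other identifications of two variables. The knot $8_{18}$ is the closure of $(\sigma_1\sigma_2^{-1})^4$, and its Tait digraph is a wheel with four spokes. The nonzero blocks of $M$ are circulant, and diagonalizing them gives
\[
P_{8_{18}}=\prod_{\zeta\in\{i,-1,-i\}}\big(1+(x^{-1}-\zeta y^{-1})(w-\zeta^{-1}z)\big).
\]
In $P_{8_{18}}(x,u,z,u)$, the coefficients of $(z/x)^k$ for $k=0,1,2,3$ are $4,6,2,1$. Since $2^2<6\cdot1$, neither $P_{8_{18}}$ nor the polynomial obtained by inverting its variables is DL.

\section{Lorentzian Determinants}\label{sec:vol}

\subsection{Arborescences and mixed volumes}

\begin{prop}\label{prop:vol}
If $\Lambda_1,\dots,\Lambda_k$ are Eulerian Laplacians on a set $V$, then
\[
\rdet(s_1^{-1}\Lambda_1+\dots+s_k^{-1}\Lambda_k)
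\]
is DL in $s_1,\dots,s_k$.
\end{prop}

\begin{proof}
By (L3), we may assume that $\Lambda_i=L(Z_i)$ for directed cycles $Z_i$. Let $H$ be the digraph on $V$ whose edge set $E$ is the disjoint union of the $Z_i$. If $H$ is disconnected, the determinant is zero. Otherwise $H$ is strongly connected, and we fix a root $r$.

Let $d:\R^V\to\R^E$ be given by $(dg)(e)=g(\hd e)-g(\tl e)$. Let $\pi:\R^E\to\R^E/d\R^V$ be the projection, and equip its target with the lattice $\pi(\Z^E)$. Define $\deg:\R^E\to\R^k$ by $(\deg f)_i=\sum_{e\in Z_i}f(e)$. This map factors through $\pi$, because each $Z_i$ is a directed cycle.

Let $Q_i$ be the image under $\pi$ of the standard simplex in $\R^{Z_i}$. For $m\in\Z_{>0}^k$, put
\[
Q(m)=\sum_im_iQ_i=\pi\{f\in\R_{\ge0}^E:\deg f=m\}.
\]
After translation by lattice vectors, all these polytopes lie in the subspace $\{\deg=0\}$, which has dimension $D=|E|-|V|+1-k$. We normalize volume on this subspace using the lattice.

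Call $f\in\Z_{\ge0}^E$ \emph{reduced} if it vanishes on some arborescence. We claim that each lattice point of $Q(m)$ is the image of exactly one reduced vector.

For existence, write the point as $\pi(f_0)$ with $f_0\in\Z^E$. Then $f_0+dg\ge0$ for some real $g$, and so $f_1=f_0+d\lfloor g\rfloor\ge0$. Let $h(v)$ be the least $f_1$-length of a directed path from $r$ to $v$. The vector $f_1-dh$ is nonnegative and vanishes on a tree of shortest paths, so it is reduced.

For uniqueness, let $f$ and $f'=f+dg$ be reduced, with $g(r)=0$. Summing along a directed path from $r$ to $v$ on which $f$ vanishes gives $g(v)\ge0$. Exchanging $f$ and $f'$ gives $g(v)\le0$. This proves the claim.

For an arborescence $T$, let $n_i(T)=|Z_i\setminus T|-1$. These numbers are nonnegative and sum to $D$. The number of $f\in\Z_{\ge0}^E$ of degree $\ell m$ that vanish on $T$ is
\[
\prod_i\binom{\ell m_i+n_i(T)}{n_i(T)},
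\]
while the number vanishing on two distinct arborescences is $o(\ell^D)$ as $\ell\to\infty$. Counting the lattice points of $Q(\ell m)$ therefore gives
\[
\Vol Q(m)=\sum_T\prod_i\frac{m_i^{n_i(T)}}{n_i(T)!}.
\]
By (L1), the polynomial $\sum_T\prod_is_i^{n_i(T)}$ is DL. By the matrix-tree theorem, it equals $\prod_is_i^{|Z_i|-1}\cdot\rdet(\sum_is_i^{-1}\Lambda_i)$.
\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Theorem \ref{thm:lor}]
When $z=w=u$, the negative edges contribute $u^{|E_-|-|T\cap E_-|}$ to the weight of $T$. The matrix-tree theorem then gives
\[
P_K(x,y,u,u)=u^{|E_-|}\rdet\big(x^{-1}L_++y^{-1}L_+^\top+u^{-1}d_-^\top d_-\big).
\]
The three matrices on the right are Eulerian Laplacians, so Proposition \ref{prop:vol} applies. The second polynomial is handled by mirroring, using \eqref{eq:known}. The last assertion is (L4).
\end{proof}

\begin{rmk}\label{rmk:trap}
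We recover \cite[Theorem 1.5]{bon} by the summation argument used there, without the $g$-theorem input of \cite{gy1}. By Theorems \ref{thm:sym}--\ref{thm:lor}, for each $m\in[m_0,m_1]$ the component of degree $-m$ of $P_K(x,y,1,1)$ gives a positive, symmetric, trapezoidal sequence of length $m+1$. Center these sequences and add those with $m$ of a given parity. The sum increases strictly until the shortest sequence has begun, since a new sequence begins at each step. After that, a zero step in the left half forces every summand to be constant up to the center.
\end{rmk}

\begin{cor}\label{cor:trace}
Let $S,\Lambda,\Lambda'$ be Eulerian Laplacians on one set, with $\rdet S>0$. Put $A=\bar S^{-1}\bar\Lambda$ and $A'=\bar S^{-1}\bar\Lambda'$. Then $\tr A\ge0$, $\tr A'\ge0$, and
\[
\tr(AA')\ge-\tr A\,\tr A'.
\]
\end{cor}

\begin{proof}
Write $\det(I+sA+s'A')=\sum c_{ij}s^is'^j$. Then $c_{10}=\tr A$, $c_{01}=\tr A'$ and $c_{11}=\tr A\tr A'-\tr(AA')$. By Proposition \ref{prop:vol}, these are nonnegative, and
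\[
\begin{pmatrix}c_{11}&c_{01}&c_{10}\\c_{01}&0&1\\c_{10}&1&0\end{pmatrix}
\]
has at most one positive eigenvalue. (Take $\alpha=(-p,-1,-1)$ in the definition of DL, where $A$ has size $p$.) The lower right $2\times2$ block already has a positive eigenvalue, so its Schur complement $c_{11}-2c_{10}c_{01}$ is nonpositive.
\end{proof}

\section{Log-Concavity Results for the Alexander Polynomial}\label{sec:lc}

\subsection{Seifert circles}\label{sec:circles}

From now on $G$ is the Tait digraph of an alternating diagram. The Seifert circles cut $S^2$ into \emph{domains}. Smoothing a positive crossing merges the two regions joined by $e$, and smoothing a negative crossing merges those joined by $e^*$. Each domain therefore retracts onto one piece of $G$, and each circle lies between a positive piece and a negative piece. Since every circle separates $S^2$, the pieces and circles are the vertices and edges of a tree $\mathcal S$.

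Let $\gamma$ be a circle between a positive piece $\Omega$ and a negative piece $\Omega'$. Let $e_1,\dots,e_k$ be the edges through the negative crossings on $\gamma$, in order. Then $e_1^*,\dots,e_k^*$ is a directed closed walk, and it is the boundary of a face of $\Omega'$. Let $v_j$ be the end of $e_j$ in $\Omega$. We have $v_j=v_{j+1}$ unless a positive crossing intervenes along $\gamma$. All negative crossings lie on the same side of $\gamma$, so the $v_j$ are either all heads or all tails.

By \eqref{eq:C}, the only nonzero blocks of $C$ are thus those indexed by edges of $\mathcal S$, and the block in position $(\Omega,\Omega')$ is
\begin{equation}\label{eq:Cgamma}
C_\gamma=\pm\sum_{j=1}^kv_j\,(\partial e_j^*)^\top .
\end{equation}
The other expression in \eqref{eq:C} gives the same description of $C_\gamma^\top$, using the positive crossings on $\gamma$ and exchanging the roles of $\Omega$ and $\Omega'$.

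\subsection{Tame diagrams}

Proposition \ref{prop:vol} concerns inverted variables, which suits $x$ and $y$ but not $z$ and $w$. For the latter we need the next lemma. Without the variables $u_j$, it goes back to \cite{kal,hmv}; see also \cite[Theorem 1.1]{set}.

\begin{lemma}\label{lem:plane}
Let $H$ be a connected plane graph, and let $\epsilon_1,\dots,\epsilon_p$ be edges of $H$, possibly repeated. For each face $\phi$, let $Z_\phi$ be its boundary walk, directed with $\phi$ on the left. Then
\[
\rdet\Big(\sum_\phi s_\phi L(Z_\phi)+\sum_ju_j\,\partial\epsilon_j(\partial\epsilon_j)^\top\Big)
\]
is DL in the variables $s_\phi$ and $u_j$.
\end{lemma}

\begin{proof}
The support is $M$-convex by Proposition \ref{prop:vol}. By (L2), it suffices to show that no coefficient exceeds $1$.

Fix a root $r$ and an incident face $q$. Direct each spanning tree $T$ away from $r$, and let $\phi_T(e)$ be the face on the left of $e\in T$. The polynomial equals
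\[
\sum_T\prod_{e\in T}\Big(s_{\phi_T(e)}+\sum_{j:\,\epsilon_j=e}u_j\Big).
\]
The coefficient of a monomial in the $u_j$ is either zero or the analogous polynomial, with $p=0$, of a contraction of $H$. So we may assume $p=0$.

Given $T$, orient $H^*$ by directing $T^*$ away from $q$ and directing $e^*$ toward $\phi_T(e)$ for each $e\in T$. Call this orientation $\mathcal O(T)$. Its in-degrees are determined by the monomial of $T$. Every cycle of $H^*$ is crossed by an edge of $T$ leaving the side that contains $r$. Hence every directed cycle of $\mathcal O(T)$ has $r$ on its left. Two distinct orientations with equal in-degrees direct some cycle in opposite ways, so the monomial of $T$ determines $\mathcal O(T)$.

Finally, fix an orientation $\mathcal O$ of $H^*$. Orient $H$ so that $\mathcal O$ directs each dual edge toward the face on the left of $e$, which in our convention is $\tl e^*$. Then $\mathcal O(T)=\mathcal O$ exactly when all far ends have the form $\hd e$ or $\tl e^*$. By Lemma \ref{lem:dimer}, the number of such trees is the absolute value of a minor of the matrix with rows $\hd e-\tl e^*$. This is the incidence matrix of a digraph, so it is totally unimodular, and there is at most one such tree.
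\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
We first split the negative pieces into blocks. A cycle of the Seifert graph uses crossings from only one domain, and the part of the Seifert graph in a domain is the plane dual of its piece. So the negative blocks of the Seifert graph are dual to the blocks $H$ of $G_-^*$. The faces of $H$ correspond to the Seifert circles of that block, and each is bounded by a directed cycle. Therefore
\begin{equation}\label{eq:faces}
zL(H)+wL(H)^\top=\sum_\phi s_\phi L(Z_\phi),
\end{equation}
where $s_\phi=z$ if $\phi$ lies to the left of its edges and $s_\phi=w$ otherwise.

For a negative piece $\Omega'$, restriction to its blocks is an isomorphism
\[
\Z^{V(\Omega')}/\Z\one\cong\bigoplus_{H\subset\Omega'}\Z^{V(H)}/\Z\one .
\]
This change of coordinates preserves $\det\bar M$. Afterwards $\bar M$ has one diagonal block for each positive piece $\Omega$, and one diagonal block, the reduction of \eqref{eq:faces}, for each $H$.

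Join $\Omega$ to $H$ when a Seifert circle $\gamma$ of $H$ bounds the domain of $\Omega$. The resulting graph $\mathcal S'$ is a tree. Indeed, it is obtained from $\mathcal S$ by replacing the star of each negative piece with the vertex--block tree of its dual. The off-diagonal blocks of $\bar M$ vanish except along edges of $\mathcal S'$. Along such an edge they are given by \eqref{eq:Cgamma}, summed over the crossings of $H$ on $\gamma$.

In that sum the vectors $\partial e_j^*$ add up to zero, since the $e_j^*$ bound a face of $H$. By tameness, all the $v_j$ equal one vertex $v$, except possibly for a single $v_{j_0}$. The sum is therefore $\pm(v_{j_0}-v)(\partial e_{j_0}^*)^\top$. Thus each edge $\eta$ of $\mathcal S'$ carries a block $a_\eta b_\eta^\top$, where $a_\eta$ is a difference of two vertices of $\Omega$ and $b_\eta$ is the boundary of an edge of $H$.

For square matrices $A,B$ and vectors $a,b$, taking a Schur complement shows that
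\[
\det\begin{pmatrix}A&ab^\top\\-ba^\top&B\end{pmatrix}
=\det A\det B+\big(a^\top\operatorname{adj}(A)a\big)\big(b^\top\operatorname{adj}(B)b\big).
\]
The right side is the constant term in $u$ of $\det(A+u^{-1}aa^\top)\det(B+ubb^\top)$. Apply this identity to each edge of the tree $\mathcal S'$ in turn. By Theorem \ref{thm:det}, $P_K$ is the constant term, in all the variables $u_\eta$, of
\begin{multline*}
\prod_\Omega\rdet\Big(x^{-1}L(\Omega)+y^{-1}L(\Omega)^\top+\sum_{\eta\ni\Omega}u_\eta^{-1}a_\eta a_\eta^\top\Big)\\
\times\prod_H\rdet\Big(zL(H)+wL(H)^\top+\sum_{\eta\ni H}u_\eta b_\eta b_\eta^\top\Big).
\end{multline*}
The factors in the first product are DL by Proposition \ref{prop:vol}. Those in the second are DL by Lemma \ref{lem:plane}, \eqref{eq:faces} and (L3). Hence $P_K$ is DL by (L3).

Conjecture (iii) now follows from (L4). By (L3), $P_K(t,s,t,s)$ is DL as well, so by \eqref{eq:known} the $a_i$ are log-concave with no internal zeros. Both conclusions pass to the mirror by \eqref{eq:known}.
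\end{proof}

\subsection{Arbitrary diagrams}

In general $C_\gamma$ can have large rank. Planarity still controls the effect of each piece on its neighbors.

\begin{lemma}\label{lem:response}
Let $H$ be a connected, balanced plane digraph, and let $S$ be $L(H)$ or $L(H)^\top$. Let $f_0,f_1,\dots,f_k=f_0$ be the vertices on the boundary walk of a face, and put $b_j=f_j-f_{j-1}$. Then the matrix $(\bar b_i^\top\bar S^{-1}\bar b_j)_{i,j}$ is an Eulerian Laplacian, where bars denote deletion of the base vertex.
\end{lemma}

\begin{proof}
The row and column sums vanish because $\sum b_j=0$. By cyclic symmetry, it remains to show $\bar b_i^\top\bar S^{-1}\bar b_1\le0$ for $i\ne1$, and we may assume $f_0\ne f_1$. By continuity we may also replace $S$ with $\lambda L(H)+\mu L(H)^\top$, where $\lambda,\mu>0$.

The entry in question is $g(f_i)-g(f_{i-1})$, where $Sg=b_1$. Here $(Sg)(v)$ is a combination, with positive coefficients, of the differences $g(v)-g(v')$ over the neighbors $v'$ of $v$.

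Every component of a set $\{g\ge\theta\}$ contains $f_1$. If one did not, then $Sg\le0$ at each vertex maximizing $g$ on that component. The maximum would spread to all neighbors of such a vertex, and then to all of $H$, which is absurd. Likewise every component of $\{g\le\theta\}$ contains $f_0$.

If $g(f_i)>g(f_{i-1})$, we therefore obtain vertex-disjoint paths from $f_i$ to $f_1$ and from $f_{i-1}$ to $f_0$. But $f_0,f_1,f_{i-1},f_i$ occur in this order around a face, so this contradicts the Jordan curve theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Put $S_\Omega=L(\Omega)$ for positive pieces and $S_\Omega=L(\Omega)^\top$ for negative pieces. Let $S=\bigoplus_\Omega\bar S_\Omega$, so that $\det S>0$. Let $J$ be the skew-symmetric matrix formed by the off-diagonal blocks of $\bar M$.

Set $(x,y,z,w)=(\theta^2,1,\theta^2,1)$, and multiply the rows and columns of $\bar M$ belonging to positive pieces by $\theta$. Theorem \ref{thm:det} and \eqref{eq:known} give
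\[
\sum_ia_i\theta^{2i}=\det(S+\theta J+\theta^2S^\top)=a_0\det(I+\theta B_1+\theta^2B_2),
\]
where $B_1=S^{-1}J$ and $B_2=S^{-1}S^\top$. Expanding $\log\det=\tr\log$ through order $\theta^4$, we obtain $a_1/a_0=p_1$ and $a_2/a_0=(p_1^2-p_2)/2$, where
\[
p_1=\tr B_2-\tfrac12\tr B_1^2,\qquad p_2=\tr B_2^2-2\tr(B_1^2B_2)+\tfrac12\tr B_1^4 .
\]
It suffices to prove that $p_2\ge-p_1^2$.

For a piece $\Omega$ and an edge $\gamma=\{\Omega,\Omega'\}$ of $\mathcal S$, define
\[
A_\Omega=\bar S_\Omega^{-1}\bar S_\Omega^\top,\qquad
A_{\Omega,\gamma}=\bar S_\Omega^{-1}\big(J_{\Omega\Omega'}\bar S_{\Omega'}^{-1}J_{\Omega\Omega'}^\top\big).
\]
By \eqref{eq:Cgamma} and its counterpart for $C_\gamma^\top$, the matrix in parentheses is obtained from the matrix of Lemma \ref{lem:response} by adding together the rows, and the columns, that have the same $v_j$, and then deleting the base vertex. Such merging preserves Eulerian Laplacians. So Corollary \ref{cor:trace} applies to any two of the matrices attached to the same $\Omega$.

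Let $\nu_\Omega=\tr A_\Omega$ and $\nu_\gamma=\tr A_{\Omega,\gamma}$. These numbers are nonnegative. By cyclicity of the trace, neither $\nu_\gamma$ nor $\tr A_{\Omega,\gamma}^2$ depends on which end $\Omega$ of $\gamma$ is used. The diagonal block of $B_1^2$ at $\Omega$ is $-\sum_{\gamma\ni\Omega}A_{\Omega,\gamma}$, so
\[
p_1=\sum_\Omega\nu_\Omega+\sum_\gamma\nu_\gamma .
\]

The trace of $B_1^4$ is a sum over closed walks $(\Omega_0,\Omega_1,\Omega_2,\Omega_3)$ in $\mathcal S$. Since $\mathcal S$ is a tree, each such walk has $\Omega_0=\Omega_2$ or $\Omega_1=\Omega_3$. Collecting terms, we find
\begin{multline*}
p_2=\sum_\Omega\tr A_\Omega^2+\sum_\gamma\tr A_{\Omega,\gamma}^2
+2\sum_\Omega\sum_{\gamma\ni\Omega}\tr(A_\Omega A_{\Omega,\gamma})\\
+\sum_\Omega\sum_{\substack{\gamma,\gamma'\ni\Omega\\ \gamma\ne\gamma'}}\tr(A_{\Omega,\gamma}A_{\Omega,\gamma'}),
\end{multline*}
where the last sum is over ordered pairs. By Corollary \ref{cor:trace}, each trace is at least the negative of the corresponding product of two $\nu$'s. Each ordered pair of vertices or edges of $\mathcal S$ is used at most once. Hence $p_2\ge-p_1^2$, and so $a_0a_2\le a_1^2$.
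\end{proof}

\begin{thebibliography}{99}

\bibitem{ajk} S. Azarpendar, A. Juh\'asz and T. K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, arXiv:2406.08662.

\bibitem{ban} I. M. Banfield, \emph{Christoffel words and the strong Fox conjecture for two-bridge knots}, arXiv:2212.04561.

\bibitem{bon} J. Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484.

\bibitem{bh} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem{blp} P. Br\"and\'en, J. Leake and I. Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023), 43--90.

\bibitem{fox} R. H. Fox, \emph{Some problems in knot theory}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

\bibitem{gy1} Y. Gao and T. Yuan, \emph{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855.

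\bibitem{gy2} Y. Gao and T. Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem{gl} P. M. Gilmer and R. A. Litherland, \emph{The duality conjecture in formal knot theory}, Osaka J. Math. \textbf{23} (1986), 229--247.

\bibitem{hmv} E. S. Hafner, K. M\'esz\'aros and A. Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024); arXiv:2303.04733.

\bibitem{kal} T. K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. \textbf{244} (2013), 823--873.

\bibitem{kmp} T. K\'alm\'an, K. M\'esz\'aros and A. Postnikov, \emph{Trapezodial property of the generalized Alexander polynomial}, arXiv:2504.20967.

\bibitem{kau} L. H. Kauffman, \emph{Formal knot theory}, Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{kpw} R. Kenyon, J. Propp and D. Wilson, \emph{Trees and matchings}, Electron. J. Combin. \textbf{7} (2000), R25.

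\bibitem{ms} K. Murasugi and A. Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003), 440--462.

\bibitem{set} L. Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.

\bibitem{sto05} A. Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. \textbf{51} (2005), 211--230.

\bibitem{sto11} A. Stoimenow, \emph{Diagram genus, generators and applications}, arXiv:1101.3390.

\bibitem{tot} L. T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, J. Combin. Theory Ser. A \textbf{206} (2024).

\end{thebibliography}

\end{document}
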